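# A short proof of well-posedness for measure-valued solutions of scalar conservation laws with bounded flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertsch, Smarrazzo, Terracina and Tesei studied $u_t+\varphi(u)_x=0$ with a bounded flux and a nonnegative initial measure whose singular part is a finite sum of Dirac masses. They proved that exactly one time-continuous entropy solution satisfies a compatibility condition at the atoms. We give a short proof whose only input from the theory of conservation laws is Kružkov's theorem for bounded data on the line. The compatibility condition says that the solution between two atoms remains a supersolution when it is extended by $+\infty$. Existence then follows from a monotone limit of Cauchy problems, and uniqueness from a dilation.

## 1. Introduction

### The theorem

Consider the Cauchy problem
$$u_t+\varphi(u)_x=0\quad\text{in }\mathbb R\times(0,T),\qquad u(0)=u_0 .$$
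We write $\mu=\mu_r\,dx+\mu_s$ for the Lebesgue decomposition of a Radon measure, identify locally integrable functions with measures, and put $a\wedge b=\min\{a,b\}$. We assume throughout:

**(H)** The flux $\varphi\in C^1([0,\infty))$ satisfies $M:=\sup|\varphi|<\infty$ and $L:=\sup|\varphi'|<\infty$. The datum $u_0$ is a nonnegative Radon measure on $\mathbb R$ with $u_{0s}=\sum_{j=1}^p c_j\delta_{x_j}$, where $p\ge0$, $c_j>0$ and $x_1<\dots<x_p$.

A family of Radon measures $u(t)$, $0\le t\le T$, is called *continuous* if it is continuous in total variation on every bounded interval. Then $u_r$ and $u_s$ are continuous separately. For functions, this means continuity in $L^1_{\rm loc}(\mathbb R)$.

An *entropy solution* is a continuous family $u\ge0$ with $u(0)=u_0$ such that, in $\mathcal D'(\mathbb R\times(0,T))$,
$$\partial_tu+\partial_x\varphi(u_r)=0,\tag{1}$$
$$\partial_t\big(|u_r-k|+u_s\big)+\partial_x\big(\operatorname{sgn}(u_r-k)[\varphi(u_r)-\varphi(k)]\big)\le0\qquad\text{for all }k\ge0.\tag{2}$$
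For continuous $u$ this is equivalent to [1, Definitions 3.1–3.2], as one sees by cutting off the test functions near $t=0$ and $t=T$.

For $k\in[0,\infty)$ and $s\in[0,\infty]$ put
$$e_k(s)=k-s\wedge k,\qquad q_k(s)=\varphi(k)-\varphi(s\wedge k).$$
In the notation of [1], $q_k(s)=H_-(s-k)[\varphi(s)-\varphi(k)]$. The lifetime of the atom at $x_j$ is
$$t_j=\sup\{t\in[0,T]:u(t)(\{x_j\})>0\}.$$
We call an entropy solution *admissible* if it satisfies the *compatibility condition*
$$\operatorname*{ess\,lim}_{x\to x_j^+}\int_0^{t_j}q_k(u_r(x,t))\beta(t)\,dt\ \le\ 0\ \le\ \operatorname*{ess\,lim}_{x\to x_j^-}\int_0^{t_j}q_k(u_r(x,t))\beta(t)\,dt\tag{3}$$
for all $j$, all $k\ge0$ and all $0\le\beta\in C_c^1(0,t_j)$. We prove below that $t_j>0$ and that these limits exist.

**Theorem 1.** *Under (H) there is exactly one admissible solution.*

This is the main theorem of [1] (Theorem 3.1 there), where $\varphi\in C^2$ is also assumed.

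### Previous proofs

The proof in [1] solves Dirichlet problems between the atoms with boundary value $n$, and lets $n\to\infty$. It rests on Otto's $L^\infty$ theory of boundary value problems [10], Terracina's comparison theorem for $BV$ solutions [14], and several results of the companion paper [2]. Continuity in time requires parabolic approximations and a compactness argument. The masses of the atoms are defined through weak traces of the flux. Uniqueness is proved by doubling the variables up to the boundary and computing the boundary terms.

In [3] the same authors extended the theorem to signed measures and bounded Lipschitz fluxes. There they replaced Otto's theory by an approximation with $BV$ initial and boundary data, but Dirichlet problems and flux traces remain. In [4] they related these solutions to discontinuous viscosity solutions of Hamilton–Jacobi equations. The proofs in [1] and [3] are the simplest I know. I have not been able to consult the later papers [5].

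### What is new

The contribution is the proof, which has three ingredients.

1. Condition (3) is rewritten as a supersolution property on the whole line, for a function that may equal $+\infty$ (Lemma 4). This property survives pointwise limits.
2. The solution between two atoms is an increasing limit of solutions of ordinary Cauchy problems. One mass balance gives its finiteness, its continuity in time and the compatibility condition (Proposition 5).
3. A dilation moves the value $+\infty$ slightly into the interval. The comparison argument then has no boundary terms (Proposition 6).

We use no theory of boundary value problems, no parabolic or $BV$ approximation, no $L^1$ compactness theorem, no trace of the flux $\varphi(u_r)$, and no result of [1]–[5]. Signed measures are not treated. Section 5, which is not needed for Theorem 1, recovers the comparison theorem of [1] in the stronger form of a contraction estimate.

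Several ideas are borrowed. The plan of cutting at the atoms and restarting when one disappears is from [1], as is the argument that the limits in (3) exist. The monotonicity of $u_s$ is from [2, 3]. Lemma 3 is a known form of Kružkov's doubling argument; see [11, 13]. Expressing boundary conditions by one-sided entropy inequalities up to the boundary is in the spirit of Carrillo [6]. Monotone limits with data that are constant outside a set occur in Panov's construction of largest entropy solutions [12]. The term "large solution" and the dilation come from boundary blow-up problems for semilinear elliptic equations; see for instance [8].

## 2. Preliminaries

### Three standard facts

The only theorem on conservation laws that we quote is Kružkov's ([9]; see also [7, §6.2]).

**(K)** *Every $0\le f\in L^\infty(\mathbb R)$ is the initial value of a unique bounded entropy solution $w\in C([0,T];L^1_{\rm loc}(\mathbb R))$. It satisfies $0\le w\le\|f\|_\infty$, and ordered data give ordered solutions.*

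The other two facts are elementary. Let $z$ be a continuous family of measures, $g$ a bounded measurable function, and $J$ an open interval.

**(A) Integral form.** A distribution on a rectangle is nonnegative as soon as it is nonnegative on products $\alpha(x)\beta(t)$ of nonnegative test functions (mollify with a product kernel). Hence $\partial_tz+\partial_xg\le0$ in $J\times(0,T)$ if and only if
$$\langle z(t)-z(s),\alpha\rangle\le\int_s^t\!\!\int g(x,r)\,\alpha'(x)\,dx\,dr\qquad\text{for }0\le s\le t\le T,\quad 0\le\alpha\in C_c^\infty(J).$$
The same is true with equalities. In particular, such a relation holds on $(0,T)$ if and only if it holds on both $(0,\tau)$ and $(\tau,T)$.

**(B) Cone estimate.** If $\partial_tz+\partial_xg\le0$ in $\mathbb R\times(0,T)$, with $z\ge0$ and $|g|\le Lz_r$, then
$$z(t)([-R,R])\le z(0)([-R-Lt,R+Lt])\qquad(R>0).$$
Indeed, let $\theta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,R+Lt]$ and to $0$ far to the right. For $0\le s\le t$, the function $\zeta(x,s)=\theta(|x|+Ls)$ is smooth and satisfies $\zeta_s=-L|\zeta_x|$. So $\langle z(s),\zeta(\cdot,s)\rangle$ is nonincreasing on $[0,t]$. Now let $\theta$ decrease to the indicator of $(-\infty,R+Lt]$.

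### Supersolutions

Write $\mathcal Aw=\partial_tw+\partial_x\varphi(w)$. A measurable function $w$ on an open subset of $\mathbb R^2$, **with values in $[0,\infty]$**, is a *supersolution* if for every $k\in[0,\infty)$
$$\mathcal A(w\wedge k)\ge0,\qquad\text{or equivalently}\qquad\partial_te_k(w)+\partial_xq_k(w)\le0.\tag{4}$$
By dominated convergence, an a.e. limit of supersolutions is a supersolution. Letting $k\to\infty$ shows that a locally integrable supersolution satisfies $\mathcal Aw\ge0$.

**Lemma 2.** *Let $u\ge0$ be continuous and satisfy (1). Then (2) holds if and only if $u_r$ is a supersolution. In that case $u_s(t)$ is nonincreasing in $t$.*

*Proof.* We have
$$|s-k|=s+k-2(s\wedge k),\qquad \operatorname{sgn}(s-k)[\varphi(s)-\varphi(k)]=\varphi(s)+\varphi(k)-2\varphi(s\wedge k).$$
By (1), the left side of (2) therefore equals $-2\mathcal A(u_r\wedge k)$. If $u_r$ is a supersolution, then $\partial_tu_s=-\mathcal Au_r\le0$. ∎

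Thus the singular part of an entropy solution is carried by $\{x_1,\dots,x_p\}$. The mass at $x_j$ is continuous and nonincreasing, so $t_j>0$ and the mass is positive on $[0,t_j)$.

**Lemma 3.** *If $v$ and $w$ are supersolutions in an open set, then so is $v\wedge w$.*

*Proof.* The truncations $v\wedge k$ and $w\wedge k$ are supersolutions. So it suffices to show that $\mathcal A(v\wedge w)\ge0$ when $v$ and $w$ are bounded.

For points $P,P'$ of the open set put $m(P,P')=v(P)\wedge w(P')$. Let $\zeta\ge0$ be a test function and $\rho_\varepsilon\ge0$ a mollifier on $\mathbb R^2$, with $\varepsilon$ small. Test (4) with $\zeta(P)\rho_\varepsilon(P-P')$ twice: for $v$ in the variable $P$ with $k=w(P')$, and for $w$ in the variable $P'$ with $k=v(P)$. Integrate each inequality in the other variable and add. The derivatives of $\rho_\varepsilon$ cancel, leaving
$$\iint\big[m\,\zeta_t(P)+\varphi(m)\,\zeta_x(P)\big]\rho_\varepsilon(P-P')\,dP\,dP'\le0.$$
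Since $|m(P,P')-m(P,P)|\le|w(P')-w(P)|$ and translations are continuous in $L^1_{\rm loc}$, letting $\varepsilon\to0$ gives the claim. ∎

For an open interval $I$, write
$$w^I(x,t)=\begin{cases}w(x,t),&x\in I,\\ +\infty,&x\notin I.\end{cases}$$
Note that $e_k(w^I)$ and $q_k(w^I)$ vanish outside $I$.

**Lemma 4.** *Let $w$ be a supersolution in $I\times(0,\tau)$, where $I=(a,b)$. For $k\ge0$ and $0\le\beta\in C_c^1(0,\tau)$ put*
$$F(x)=\int_0^\tau q_k(w^I(x,t))\beta(t)\,dt.$$
*The essential limits $F(a+)$ and $F(b-)$ exist. Moreover, $w^I$ is a supersolution in $\mathbb R\times(0,\tau)$ if and only if $F(a+)\le0\le F(b-)$ for all $k$ and $\beta$. Statements about an infinite endpoint are to be omitted.*

*Proof.* Put $G(x)=\int_0^\tau e_k(w^I(x,t))\beta'(t)\,dt$. Both $F$ and $G$ are bounded and vanish outside $I$. Testing (4) with products shows that $w^I$ is a supersolution in $J\times(0,\tau)$ if and only if $F'\le G$ in $\mathcal D'(J)$ for all $k$ and $\beta$.

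This holds for $J=I$. So on $I$ the function $F$ is a.e. the sum of a Lipschitz function and a nonincreasing one. As $F$ is bounded, the limits exist, and on $\mathbb R$
$$F'=F'|_I+F(a+)\delta_a-F(b-)\delta_b.$$
Hence $F'\le G$ on $\mathbb R$ exactly when $F(a+)\le0\le F(b-)$. ∎

In particular, for an entropy solution $u$, condition (3) at $x_j$ is equivalent to
$$u_r^{(x_j,\infty)}\ \text{ and }\ u_r^{(-\infty,x_j)}\ \text{ are supersolutions in }\mathbb R\times(0,t_j).\tag{3'}$$

## 3. Large solutions

Let $I$ be an open interval, bounded or not. A *solution in $I\times(0,\tau)$* is a supersolution $w$ there such that $w\in C([0,\tau];L^1(K))$ for every bounded interval $K\subset I$, and $\mathcal Aw=0$. Here $K$ may reach the endpoints of $I$. We call the solution *large* if $w^I$ is a supersolution in $\mathbb R\times(0,\tau)$.

**Proposition 5 (existence).** *Let $f\ge0$ be integrable on bounded subsets of $I$. Then there is a large solution in $I\times(0,T)$ with initial value $f$.*

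*Proof.* Let $w_n$ be the solution given by (K) with datum $f\wedge n$ in $I$ and $n$ outside $I$. Then $0\le w_n\le n$ and $w_n\le w_{n+1}$. Each $w_n$ is a supersolution by Lemma 2, so $W=\lim w_n$ is a supersolution in $\mathbb R\times(0,T)$.

Let $K$ be a bounded interval and put $m_n(t)=\int_Kw_n(x,t)\,dx$. Apply (A) to $\mathcal Aw_n=0$, with $\alpha$ tending to the indicator of $K$ and $\int|\alpha'|=2$. This gives the mass balance
$$|m_n(t)-m_n(s)|\le2M|t-s|.\tag{5}$$

Suppose that $K$ is disjoint from $I$. Then (5) gives $\int_K(n-w_n(x,t))\,dx\le2MT$. The integrand is nonnegative, and it is at least $n-k$ where $W\le k$. So the part of $K\times(0,T)$ where $W\le k$ has measure at most $2MT^2/(n-k)$ for every $n>k$. Hence $W=\infty$ a.e. outside $I$.

Suppose that $K\subset I$. The functions $m_n$ increase with $n$. By (5) they are uniformly Lipschitz and bounded by $\int_Kf+2MT$, so they converge uniformly on $[0,T]$. Since the $w_n$ are ordered,
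$$\|w_n(t)-w_l(t)\|_{L^1(K)}=|m_n(t)-m_l(t)|.$$
Thus $w_n\to W$ in $C([0,T];L^1(K))$.

The restriction $w$ of $W$ to $I$ therefore has the required continuity, with $\mathcal Aw=0$ and $w(0)=f$. It is large because $w^I=W$. ∎

**Proposition 6 (large solutions are maximal).** *Let $v$ and $w$ be solutions in $I\times(0,\tau)$, with $w$ large and $v(0)\le w(0)$. Then $v\le w$. In particular, a large solution is determined by its initial value.*

*Proof.* Translate so that $0\in I$, and extend $v$ by zero outside $I$. For $\lambda>1$, the function
$$w_\lambda(x,t)=w^I(\lambda x,\lambda t)$$
is a supersolution in $\mathbb R\times(0,\tau/\lambda)$. We claim that
$$\partial_t(v-w_\lambda)_++\partial_x\big[\varphi(v)-\varphi(v\wedge w_\lambda)\big]\le0\qquad\text{in }\mathbb R\times(0,\tau/\lambda).\tag{6}$$
Over $I$, the left side is $\mathcal Av-\mathcal A(v\wedge w_\lambda)$. This is nonpositive because $\mathcal Av=0$ and, by Lemma 3, $v\wedge w_\lambda$ is a locally integrable supersolution. Over $\mathbb R\setminus\lambda^{-1}\overline I$ we have $w_\lambda=\infty$, so the left side is zero. These two open sets cover $\mathbb R$, since $\lambda^{-1}\overline I\subset I$. This proves (6).

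Dilations are continuous in $L^1_{\rm loc}$. Applying this to the bounded function $\exp(-w^I)$, we find a sequence $\lambda\downarrow1$ along which $w_\lambda\to w^I$ a.e. The two differentiated functions in (6) are dominated by $v$ and $2M$. Hence
$$\partial_t(v-w^I)_++\partial_x\big[\varphi(v)-\varphi(v\wedge w^I)\big]\le0\qquad\text{in }\mathbb R\times(0,\tau).\tag{7}$$
The family $z=(v-w^I)_+$ is continuous, $z(0)=0$, and the flux in (7) is bounded in modulus by $Lz$. By (B), $z=0$. ∎

## 4. Proof of Theorem 1

**Step 1: a solution until the first atom disappears.** Let $I_0,\dots,I_p$ be the components of $\mathbb R\setminus\{x_1,\dots,x_p\}$. On each $I_i\times(0,T)$, let $w$ be the large solution with initial value $u_{0r}$. Then $w\in C([0,T];L^1_{\rm loc}(\mathbb R))$. Almost everywhere,
$$e_k(w)=\sum_ie_k(w^{I_i}),\qquad q_k(w)=\sum_iq_k(w^{I_i}),$$
so $w$ is a supersolution in $\mathbb R\times(0,T)$.

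For each $t$, define a distribution on $\mathbb R$ by
$$u(t)=u_0-\partial_x\int_0^t\varphi(w(\cdot,s))\,ds.\tag{8}$$
By (A), $u(t)-w(t)$ vanishes on each $I_i$. It is also the derivative of a locally integrable function, which must then be constant on each $I_i$. Hence
$$u(t)=w(t)+\sum_{j=1}^pC_j(t)\delta_{x_j}.$$
Testing (8) with a bump function at $x_j$ shows that $C_j$ is continuous and $C_j(0)=c_j$. Let $\tau>0$ be the first time at which some $C_j$ vanishes, with $\tau=T$ if there is none.

On $[0,\tau]$, $u$ is a continuous family of nonnegative measures with $u_r=w$. It satisfies (1) by (8) and (A), it satisfies (2) by Lemma 2, and it satisfies (3) by Lemma 4. So $u$ is an admissible solution on $[0,\tau]$.

**Step 2: uniqueness up to time $\tau$.** Let $v$ be any admissible solution on $[0,T]$. Let $\tau'>0$ be the least lifetime of its atoms, with $\tau'=T$ if $p=0$. By Lemma 2, $v_r$ is a solution in each $I_i\times(0,\tau')$, and by Lemma 4 it is large. Proposition 6 gives $v_r=w$ up to time $\tau'$.

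By (1) and (A), $v(t)$ is then given by (8) for $t\le\tau'$. In particular its masses at the points $x_j$ are $C_j(t)$. They are all positive before $\tau'$, and one of them vanishes at $\tau'$ if $\tau'<T$. Hence $\tau'=\tau$, and $v=u$ on $[0,\tau]$.

**Step 3: induction on $p$.** If $\tau=T$, which includes the case $p=0$, we are done. Otherwise $u(\tau)$ satisfies (H) with fewer than $p$ atoms.

Let $v\ge0$ be a continuous family on $[0,T]$ that equals $u$ on $[0,\tau]$. Conditions (1), (2) and (3′) are all relations of the kind considered in (A), so they can be checked separately before and after $\tau$. By Lemma 2, an atom that has disappeared at time $\tau$ does not return, so it imposes no later condition. Therefore $v$ is admissible on $[0,T]$ if and only if it is admissible on $[\tau,T]$ with datum $u(\tau)$.

By the induction hypothesis there is exactly one such $v$. By Step 2 there is no other admissible solution. ∎

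## 5. Comparison and contraction

The dilation argument also gives the second theorem of [1] (Theorem 3.2 there), in quantitative form.

**Theorem 7.** *Let $u$ and $v$ be admissible solutions whose data satisfy (H), possibly with different atoms. Then, for $R>0$ and $0\le t\le T$,*
$$(v(t)-u(t))_+([-R,R])\le(v_0-u_0)_+([-R-Lt,R+Lt]).$$
*In particular, $v_0\le u_0$ implies $v(t)\le u(t)$ for all $t$.*

*Proof.* Put
$$D=\mathcal Av_r-\mathcal A(u_r\wedge v_r)=\partial_t(v_r-u_r)_++\partial_x\big[\varphi(v_r)-\varphi(u_r\wedge v_r)\big].$$
Since $(v-u)_+=(v_r-u_r)_++(v_s-u_s)_+$, it suffices by (B) to show that
$$D+\partial_t(v_s-u_s)_+\le0.\tag{9}$$
By (A) we may work on an open time interval $\Theta$ during which no atom of $u$ or $v$ disappears. Shift time so that $\Theta$ starts at $0$. It is enough to prove (9) in $J\times\Theta$, where $J$ is an open interval around an arbitrary point $y$ and contains no atom other than possibly $y$. In $J$ we have $v_s-u_s=m(t)\delta_y$, with $m$ continuous and of bounded variation.

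If $y$ is not an atom of $u$, then $u_s=0$ in $J$. Lemma 3 gives $D\le\mathcal Av_r=-\partial_tv_s$, which is (9).

Now let $y$ be an atom of $u$, and let $I$ be either half-line with endpoint $y$. By (3′), $u_r^I$ is a supersolution in $\mathbb R\times\Theta$. The derivation of (7) uses only this property of $w=u_r$, and it uses the equation for $v$ only locally. Since $\mathcal Av_r=0$ over $I\cap J$, it gives (7) for $v_r$ and $u_r^I$ in $J\times\Theta$. Adding the inequalities for the two half-lines yields $D\le0$ there.

If $y$ is not also an atom of $v$, then $m_+=0$ and this is (9). If it is, we may exchange $u$ and $v$ to obtain in addition
$$D+m'\delta_y=\mathcal Au_r-\mathcal A(u_r\wedge v_r)\le0.$$
The measure $-D$ thus dominates both $0$ and $m'\delta_y$. Hence $-D\ge(m')_+\delta_y\ge(m_+)'\delta_y$, which is (9). ∎

## References

[1] M. Bertsch, F. Smarrazzo, A. Terracina, A. Tesei, *A uniqueness criterion for measure-valued solutions of scalar hyperbolic conservation laws*, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 30 (2019), 137–168. Numbering refers to arXiv:1803.09999.

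[2] M. Bertsch, F. Smarrazzo, A. Terracina, A. Tesei, *Radon measure-valued solutions of first order hyperbolic conservation laws*, arXiv:1803.09997.

[3] M. Bertsch, F. Smarrazzo, A. Terracina, A. Tesei, *Signed Radon measure-valued solutions of flux saturated scalar conservation laws*, Discrete Contin. Dyn. Syst. 40 (2020), 3143–3169; arXiv:1906.06230.

[4] M. Bertsch, F. Smarrazzo, A. Terracina, A. Tesei, *Discontinuous solutions of Hamilton–Jacobi equations versus Radon measure-valued solutions of scalar conservation laws: disappearance of singularities*, arXiv:2007.15856.

[5] M. Bertsch, F. Smarrazzo, A. Terracina, A. Tesei, *Measure-valued solutions of scalar hyperbolic conservation laws*, Parts 1 and 2, Nonlinear Anal. (2024, 2025).

[6] J. Carrillo, *Entropy solutions for nonlinear degenerate problems*, Arch. Ration. Mech. Anal. 147 (1999), 269–361.

[7] C. M. Dafermos, *Hyperbolic Conservation Laws in Continuum Physics*, 4th ed., Springer, 2016.

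[8] I. Iscoe, *On the supports of measure-valued critical branching Brownian motion*, Ann. Probab. 16 (1988), 200–221.

[9] S. N. Kružkov, *First order quasilinear equations in several independent variables*, Math. USSR-Sb. 10 (1970), 217–243.

[10] F. Otto, *Initial-boundary value problem for a scalar conservation law*, C. R. Acad. Sci. Paris Sér. I Math. 322 (1996), 729–734.

[11] E. Yu. Panov, *To the theory of entropy sub-solutions of degenerate non-linear parabolic equations*, arXiv:1910.08739.

[12] E. Yu. Panov, *On entropy solutions of scalar conservation laws with discontinuous flux*, arXiv:2205.07971.

[13] L. Silvestre, *Oscillation properties of scalar conservation laws*, arXiv:1708.03401.

[14] A. Terracina, *Comparison properties for scalar conservation laws with boundary conditions*, Nonlinear Anal. 28 (1997), 633–653.
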